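\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Automorphic products of bounded weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without a reflectivity condition there are infinitely many holomorphic automorphic products of a given weight. We prove that they are nevertheless built from finitely many functions. For given $k$ and $r$ there is a finite list of automorphic products such that every holomorphic Borcherds product of weight at most $k$, on any lattice of signature $(n,2)$ with $n\geq 5$ whose level has at most $r$ prime factors, is a product of pull-backs of members of the list. The same holds for $n=3,4$ when the lattice contains an isotropic plane. Nothing is assumed about the divisor, and the lattice need not split a hyperbolic plane.
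\end{abstract}

\maketitle

\section{Introduction}
Fix an even lattice $M$ of signature $(n,2)$, $n\geq 3$, and put $V=M\otimes\QQ$ and $Q(x)=(x,x)/2$. We write $\cD(V)$ for a connected component of
\[
\{[Z]\in\PP(V\otimes\CC): (Z,Z)=0,\ (Z,\bar Z)<0\}.
\]
Borcherds \cite{Bor95,Bor98} lifts a weakly holomorphic modular form of weight $1-n/2$ for the Weil representation of $M$, with integral principal part, to a meromorphic modular form on $\cD(V)$ whose zeros and poles lie on rational quadratic divisors $x^\perp$. By an \textit{automorphic product} on $M$ we mean a meromorphic function on the universal cover of the affine cone over $\cD(V)$, some positive power of which is a constant multiple of such a lift. Its weight is rational and its multiplicities are integers.

The classification of holomorphic automorphic products has concentrated on the reflective ones, which vanish only on mirrors of reflections of the lattice. In prime level, Scheithauer \cite{Sch06,Sch17} studied the products of singular weight, and Wang \cite{Wan} found all lattices with a reflective modular form. Ma \cite{Ma18} proved the finiteness of lattices with $n\geq4$ carrying a reflective form of bounded vanishing order. Recently Sun, Wang and Williams \cite{SWW} determined the $27$ products of singular weight on lattices splitting two hyperbolic planes $U$. Li and Wang \cite{LW} showed that there are only finitely many reflective modular forms with bounded multiplicities, and hence only finitely many products of singular weight.

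For general divisors such a finiteness is false, because of two constructions. The first is the pull-back along a \textit{similitude}, by which we mean a linear embedding $\iota:V\to\wt V$ multiplying the quadratic form by a positive rational number. For example, the reflective form of weight $4$ on $2U\oplus D_8$ pulls back to paramodular Borcherds products of weight $4$ and of arbitrarily large prime level (see \cite{GPY}). The second is to multiply pull-backs taken along unrelated similitudes. Our main result says that there is no other source of infinite families, as long as the number of bad primes is bounded.

We call a prime $p$ \textit{exceptional} for $M$ if $M\otimes\ZZ_p$ has no unimodular orthogonal summand of rank at least $5$. Every exceptional prime divides the level of $M$.

\begin{theorem}\label{th:main}
Let $n\geq3$, $k$ and $r$ be given. There is a finite set $\mathcal F$ of holomorphic automorphic products, on lattices of various signatures $(n',2)$ with $n'\geq n$, with the following property. Let $M$ be an even lattice of signature $(n,2)$ which contains an isotropic plane and has at most $r$ exceptional primes. Then every non-constant holomorphic automorphic product $F$ on $M$ of weight at most $k$ has the form
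\[
F=C\cdot\iota_1^*\Psi_1\cdots\iota_s^*\Psi_s,
\]
where $C\in\CC^\times$, $\Psi_i\in\mathcal F$ and the $\iota_i$ are similitudes.
\end{theorem}

An isotropic plane always exists when $n\geq5$. Since a non-constant modular form has weight at least $n/2-1$, for Borcherds products the set $\mathcal F$ depends only on $k$ and $r$. We put no restriction on the size of the exceptional primes or on the shape of $M$ at them. Thus the case $r=1$ covers all lattices of prime power level, for all primes at once.

The theorem is an analogue of Mersmann's theorem, conjectured by Zagier, that holomorphic eta quotients of bounded weight are products of rescalings of finitely many (see \cite{Bha}). It falls short of a complete analogue in two respects. We have not been able to remove the dependence on $r$, and the proof does not produce the set $\mathcal F$ explicitly.

Here is an outline of the proof. On an arbitrary lattice the weight does not control the input form, which is not even determined by $F$. We therefore work with the divisor. It is an integer-valued function on an adelic quadric, and its $L^1$-norm is essentially the weight. We expand this function along a one-parameter unipotent group. On each component, the obstruction principle of \cite{Bor99} becomes an integral equation with a bounded kernel resembling a Fourier transform. It follows that the support has large additive energy, so that it meets a generalized arithmetic progression densely. Integrality forces $-Q$ to agree modulo $1$ with a small positive semi-definite form on this progression. Gluing that form to $M$ yields a larger lattice of bounded determinant, and a factor of $F$ comes from this lattice.

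The interplay between integrality and continuity is borrowed from Cohen's idempotent theorem and from its quantitative version by Green and Sanders \cite{GS}. The Littlewood conjecture, used in Lemma \ref{lem:littlewood}, was applied to theta blocks in \cite{GSZ}. The decomposition in Proposition \ref{prop:identity} is a form of the mixed model of the Weil representation used by Kudla \cite{Kud}.

In \S\ref{sec:basic} we translate divisors into functions. The integral equation is derived in \S\ref{sec:kloosterman}, and the larger lattice is constructed in \S\ref{sec:construction}. Theorem \ref{th:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:applications} contains two consequences.

\section{Notation and preliminary lemmas}\label{sec:basic}
Let $\AAA$ be the ring of finite adeles and $e(x)=e^{2\pi ix}$. Let $\psi$ be the character of $\AAA/\wh\ZZ=\QQ/\ZZ$ induced by $e$. Haar measures on quadratic spaces are self-dual, and $\wh M=M\otimes\wh\ZZ$. Put $\kappa_n(t)=t^{-n/2}J_{n/2}(4\pi t)$. This is an entire function of $t^2$, and both $\kappa_n$ and $\kappa_n'$ are $O(t^{-2})$ as $t\to+\infty$. In a Euclidean space of dimension $n$ we have
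\begin{equation}\label{eq:ball}
\int_{Q(\xi)<m}e((\xi,\eta))\,d\xi=m^{n/2}\kappa_n\big(\sqrt{mQ(\eta)}\big).
\end{equation}

A \textit{principal part} is a locally constant, compactly supported function $c(x,m)$ on $V(\AAA)\times\QQ_{>0}$ which is even in $x$ and vanishes unless $Q(x)\in m+\wh\ZZ$. Here $\QQ_{>0}$ is discrete. For every small enough even lattice $M$ it is a function on $M^\vee/M\times\QQ_{>0}$. We call $c$ \textit{admissible} if $\sum c(\gamma,m)q^{-m}\mathbf e_\gamma$ is the principal part of a weakly holomorphic form of weight $1-n/2$. This does not depend on $M$. The space of admissible principal parts is defined over $\QQ$ by \cite{McG}. The lift of $c$ has multiplicity $\sum_{t\in\QQ_{>0}}c(tx,Q(tx))$ along $x^\perp$, and its weight is half the constant term $c(0,0)$.

Let $\Kl(a,b;j)$ be the classical Kloosterman sum. For pairs $(x,m)$ and $(y,m')$, which we abbreviate to $x$ and $y$, put
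\[
K_j(x,y)=\Kl\big(Q(x)-m,\,Q(y)-m';\,j\big)\;\psi\big((x,y)/j\big)\;\kappa_n\big(\sqrt{mm'}/j\big).
\]

\begin{lemma}\label{lem:petersson}
If $c$ is admissible, then for all $(y,m')$ with $Q(y)\in m'+\wh\ZZ$ we have
\begin{equation}\label{eq:petersson}
c(y,m')=2\pi\sum_{j\geq1}\sum_m m^{n/2}\int_{V(\AAA)}c(x,m)K_j(x,y)\,dx .
\end{equation}
Conversely, $c$ is admissible if \eqref{eq:petersson} holds on its support.
\end{lemma}

\begin{proof}
By \cite{Bor99}, $c$ is admissible if and only if $\sum c(\gamma,m)a_g(\gamma,m)=0$ for the coefficients $a_g$ of every cusp form $g$ of weight $1+n/2$ for the dual representation. Take for $g$ the Poincar\'e series of index $(y,m')$, whose coefficients are given in \cite[Theorem 1.4]{Bru02}. Inserting Shintani's formula \cite[Proposition 1.1]{Bru02} for the Weil representation gives \eqref{eq:petersson}.

Now multiply the difference of the two sides by $m'^{\,n/2}\,\overline{c(y,m')}$ and sum over $(y,m')$. The result is a non-zero multiple of the squared Petersson norm of the cusp form which represents the functional $g\mapsto\sum c\,a_g$. This proves the converse.
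\end{proof}

We fix a finite set $S$ of primes containing $2$ and write $\AAA=\QQ_S\times\AAA^S$ and $\ZZ_S=\prod_{p\in S}\ZZ_p$. Let $E\cong\QQ_S^\times/\ZZ_S^\times$ be the group of positive rational $S$-units. We also fix $H=\prod_{\ell\notin S}H_\ell\subset V(\AAA^S)$, where each $H_\ell$ is a unimodular $\ZZ_\ell$-lattice of rank $5$. Let $H^\perp$ be its orthogonal complement in $V(\AAA^S)$. A principal part is \textit{tame} if it is $H$-periodic and supported on $x^S\in H+H^\perp$. If $S$ contains the exceptional primes of $M$, we can choose $H\subset\wh M$, and then all principal parts on $M$ are tame.

Define
\[
X=\{(x,m)\in V(\AAA)\times\QQ_{>0}:\ Q(x_S)=m,\ \ Q(x^S)\in m+\wh\ZZ^S,\ \ x^S\in H+H^\perp\}.
\]
On the part of $X$ with a given $m$, let $\rho$ be $m^{n/2}$ times the product of the Gelfand--Leray measure on $Q(x_S)=m$ and the Haar measure in $x^S$. The action $t(x,m)=(tx,t^2m)$ of $E$ preserves $\rho$ by the product formula. All functions on $X/E$ will be even and $H$-periodic, and $\|\cdot\|$ denotes the norm of $L^1(X/E,\rho)$. A function is \textit{smooth} if it is locally constant with compact support. We put
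\[
P_c(x)=\sum_{t\in E}c(tx),\qquad \mu_P(x)=\sum_{t\geq1,\ (t,S)=1}P(tx).
\]
We call $P$ \textit{automorphic} if $P=P_c$ for a tame admissible $c$. Such a function is smooth.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item For integers $t\geq1$ prime to $S$ we have $\|P(t\,\cdot)\|\leq t^{-3}\|P\|$. Hence $P$ is recovered from $\mu_P$ by M\"obius inversion, and $\|P\|\asymp\|\mu_P\|$.
\item Let $P=P_c$ be automorphic. The values of $\mu_P$ are the multiplicities of the lift of $c$, and $P$ and the divisor determine each other. The weight of the lift is
\[
\pi\kappa_n(0)\int_{X/E}\mu_P\,\delta\,d\rho .
\]
Here $\delta\asymp1$ is the product over $\ell\notin S$ of the densities of primitive representations of $m-Q(x^\perp)$ by $H_\ell$, and $x^\perp$ is the component of $x^S$ in $H^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $H$-periodicity only $H^\perp$ contributes a Jacobian, namely $t^{n-3}$. The factor $m^{n/2}$ contributes $t^{-n}$.

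(2) Each $H_\ell$ splits a hyperbolic plane. So after a translation by $H$, any $x\in X$ has a primitive $H$-component and satisfies $Q(x)=m$ at all primes. Then $\mu_P(x)=\sum_{t\in\QQ_{>0}}c(tx)$. The right-hand side is locally constant on each adelic quadric. The rational points are dense there by strong approximation, and so are the rational multiples of points as above. This proves the first assertion.

Pairing with the Eisenstein series, whose coefficients are products of local densities \cite{BK}, gives
\[
c(0,0)=2\pi\kappa_n(0)\sum_m m^{n/2}\int_{Q(x)=m}c(x,m).
\]
For almost every $x$ in the support, the $H$-component is a positive integer prime to $S$ times a primitive vector. This yields the formula. Finally, the $\ell$-th factor of $\delta$ differs from $1$ by at most $\ell^{-2}$.
\end{proof}

In particular, a holomorphic automorphic product of weight at most $k$ gives an integer-valued $P$ with $\mu_P\geq0$ and $\|P\|=O_n(k)$.

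\section{The Kloosterman sums approach}\label{sec:kloosterman}
Let $I\subset V$ be an isotropic plane with basis $e_1,e_2$. Put $I_S=I\otimes\QQ_S$ and $\Lambda=\ZZ_Se_1+\ZZ_Se_2$. For $\tau\in\QQ_S$ define
\[
\bar x=\big((x_S,e_1),(x_S,e_2)\big)\in\QQ_S^2,\qquad [x,y]=\det(\bar x,\bar y),\qquad
u(\tau)x=x+\tau\big((x_S,e_1)e_2-(x_S,e_2)e_1\big).
\]
The $u(\tau)$ are isometries preserving $\bar x$, and $(u(\tau)x,y)=(x,y)+\tau[x,y]$. They act properly on $X^\circ/E$, where $X^\circ$ is the conull set on which $\bar x_p\neq0$ for all $p\in S$. The points with $\bar x$ primitive in $\ZZ_S^2$ form a fundamental domain for $X^\circ/E$.

For $a\in E$, let $\Pi_aP$ be the part of $P$ whose Fourier transform along the orbits of $u(\QQ_S)$ is supported on $a\ZZ_S^\times$. Thus $\Pi_a$ is the product over $p\in S$ of the differences between the averages over $u(a^{-1}\ZZ_p)$ and over $u(a^{-1}p^{-1}\ZZ_p)$. We call $a$ a \textit{frequency} of $P$ if $\Pi_aP\neq0$. For $y\in X^\circ$ put
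\[
T_aP(y)=2\pi\sum_{(j,S)=1}\ \int_{x\in X,\ [x,y]\in a\ZZ_S^\times}P(x)K_j(x,y)\,d\rho(x).
\]
The domain of integration is a fundamental domain for $E$, up to a null set. We have $T_a=T_a\Pi_a$, and $T_a$ is symmetric because $K_j(tx,y)=K_j(x,ty)$ for $t\in E$. The basic equation of this paper is
\begin{equation}\label{eq:main}
\Pi_aP=T_aP\qquad\text{for all }a\in E .
\end{equation}
A smooth function satisfying \eqref{eq:main} is called a \textit{solution}.

Equation \eqref{eq:main} and the norm are preserved by three operations: a change of the basis of $I$; the action of the stabilizer of $I$ in $\Orth(V)(\QQ_S)$; and the rescaling $(Q,m)\mapsto(sQ,sm)$ with $s\in E$. Each of them multiplies all frequencies by one element of $E$. For the rescaling this element is $s$, and $K_j(x,y)$ becomes $K_j(sx,y)$.

\begin{lemma}\label{lem:kernel}
Let $P\in L^1(X/E)$.
\begin{enumerate}
\item The $j$-th term of $T_aP(y)$ is $O_n(j^{-3/2}\|P\|)$.
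\item The function $T_aP$ is continuous on $X^\circ/E$ and vanishes at infinity.
\item Let $\varepsilon>0$. There are compact open subgroups $C'\subset C$ of $H+H^\perp$, independent of $a$, such that $|T_aP(y)|<\varepsilon$ for $y^S\notin C$, and $|T_aP(y+v)-T_aP(y)|<\varepsilon$ for $y^S\in C$ and $v\in C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the Kloosterman sum and average over the translations of $x$ by $H$. Each of the at most $j$ summands becomes a Gauss sum of absolute value $j^{-5/2}$. This proves (1).

By (1), for the other assertions we may assume that $P$ is smooth on $X^\circ/E$, and we may consider a single $j$. The integral over $x^S$ is then a combination of Fourier transforms, taken at $y^S/j$, of functions with a fixed compact support and a fixed open group of periods. The coefficients depend on $y^S$ only through $Q(y)-m'$ modulo $j$. This proves (3).

For (2) we may take $a=1$ and $\bar y$ primitive. Write the variable of integration as $x/s$, with $\bar x$ primitive and $s\in E\cap\ZZ$. The large $s$ contribute little, uniformly in $y$, because $s$ divides $[x,y]$. For fixed $s$, the integrand extends to a function which is periodic under a fixed open subgroup of $\Lambda$. Since $Q(x+v)=Q(x)+(x,v)$ for $v\in\Lambda$, the integral over the quadric equals an integral over an open neighbourhood of it. Hence it is the Fourier transform at $y/sj$ of one of finitely many Schwartz functions, multiplied by $\kappa_n(\sqrt{mm'}/sj)$. This is locally constant, has compact support in $y$, and tends to $0$ as $m'\to\infty$.
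\end{proof}

\begin{proposition}\label{prop:identity}
An automorphic function is a solution, for every choice of $I$. Conversely, a solution with only one frequency is automorphic.
\end{proposition}

\begin{proof}
After a change of basis it suffices to treat the frequency $a=1$. Let $c$ be tame and admissible. Then so is $\Pi_1c$, being a finite combination of translates of $c$ by isometries. So we assume $c=\Pi_1c$.

Let $\Lambda'\subset I_S$ be a lattice with the same volume as $\Lambda$. Define $c_{\Lambda'}$ by restricting $c$ to the set $(x,\Lambda')\subset\ZZ_S$ and averaging over $\Lambda'$. This is the usual projection attached to an isotropic subgroup of a discriminant form, so $c_{\Lambda'}$ is admissible. On a coset $x+I_S$, the Fourier transform of $c$ is supported on the characters $\eta\in\QQ_S^2$ with $\det(\bar x,\eta)\in\ZZ_S^\times$. The projection keeps those pairs $(\bar x,\eta)$ which form a basis of the dual of $\Lambda'$. Therefore $c=\sum_{\Lambda'}c_{\Lambda'}$, and the sum is finite. Changing the basis once more, we may assume that $c=\Pi_1c$ is $\Lambda$-periodic and supported on primitive $\bar x$.

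Let $y\in X$ have primitive $\bar y$, so that $P_c(y)=c(y)$. Write the modulus in \eqref{eq:petersson} as $sj$, with $s\in E\cap\ZZ$ and $j$ prime to $S$. As $Q(y_S)=m'$, the Kloosterman sum equals
\[
\sum_{b\in(\ZZ/s)^\times}\psi\big(b(Q(x)-m)/s\big)\cdot\Kl\big(s^{-2}(Q(x)-m),\,Q(y)-m';\,j\big).
\]
Each $\Lambda$-coset in the support of $c$ contains a point $x\in X$. On averaging over this coset, only a residue $b$ with $bj\bar x+\bar y\equiv0\bmod s$ survives. There is exactly one such $b$ if $s$ divides $[x,y]$, and none otherwise. In the first case the average of $K_{sj}(\cdot,y)$ is $K_j(x/s,y)$.

For $\Lambda$-periodic functions, Haar measure on $Q(x_S)\in m+\ZZ_S$ gives the same integral as the measure on the quadric. Since $c=\Pi_1c$, integration along $u(\QQ_S)$ removes all $x$ for which $[x,y]/s$ is not a unit. So the right-hand side of \eqref{eq:petersson} is $T_1P_c(y)$, which proves the first assertion.

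Conversely, let $P=\Pi_1P$ be a solution. It vanishes near $X\setminus X^\circ$ and is invariant under $u(\ZZ_S)$. Hence its restriction to primitive $\bar x$ extends to a $\Lambda$-periodic principal part $c$ with $P_c=P$. The same calculation gives \eqref{eq:petersson} on the support of $c$, and Lemma \ref{lem:petersson} applies.
\end{proof}

The projections $\Pi_a$ do not preserve integrality. As a substitute we use the differences
\[
\Delta_\tau=\prod_{p\in S}\big(1-u(\tau_p)\big),\qquad \tau=(\tau_p)\in\QQ_S .
\]
Every frequency $b$ of $\Delta_\tau P$ is a frequency of $P$ with $b\tau_p\notin\ZZ_p$ for all $p\in S$. Suppose that $a$ is a frequency of $P$ which is minimal for divisibility, and take $\tau_p=1/(ap)$. Then $\Delta_\tau P=\Delta_\tau\Pi_aP$, and this function is non-zero and has the single frequency $a$.

\begin{lemma}\label{lem:gap}
Let $P\in L^1(X/E)$ be integer-valued, and suppose that its frequencies are bounded below by a positive real number. If $\sup|\Pi_aP|<2^{-|S|}$ for all $a$, then $P=0$. In particular, if $P\neq0$ satisfies \eqref{eq:main}, then $\|P\|\geq c_0$ for a constant $c_0>0$ depending only on $n$ and $|S|$.
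\end{lemma}

\begin{proof}
If $P\neq0$, the hypothesis provides a frequency $a$ which is minimal for divisibility. The non-zero function $\Delta_\tau\Pi_aP$ above is then integer-valued and of absolute value less than $1$, which is absurd. The second assertion follows from Lemma \ref{lem:kernel}(1).
\end{proof}

We next use the theorem of McGehee--Pigno--Smith \cite{MPS} and Konyagin: a trigonometric polynomial with $N$ non-zero integral coefficients has $L^1$-norm $\gg\log N$.

\begin{lemma}\label{lem:littlewood}
Let $\nu=\Pi_1\nu$ be an integer-valued solution with $\|\nu\|\leq C$. Let $\Lambda'\subset I_S$ be a lattice and $b\in E$. Let $A\subset X$ be a set on which $2^i\leq m<2^{i+1}$ and $(x,\Lambda')=b^{-1}\ZZ_S$. Push the measure $|\nu|\rho$ forward from $A$ to $V(\AAA)$, and average it over the translations by $\Lambda'$. The resulting measure has density $O_{n,C}(2^{in/2}/b)$.
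\end{lemma}

\begin{proof}
Take $(y,m')\in A$ and $v\in I_S$ with $(y,v)=1$. The points $y_t=(y+tv,m'+t)$ with $t\in b^{-1}\ZZ$ and $m'+t>0$ lie in $X$, and $\bar y_t=\bar y$. The density in question is at most an average of sums $b^{-1}\sum_t(m'+t)^{n/2}|\nu(y_t)|$, taken over $2^i\leq m'+t<2^{i+1}$. Since $\nu=T_1\nu$ is bounded, it suffices to bound the number of non-zero terms.

Let $\chi\in C_c^\infty(0,\infty)$ be equal to $1$ on $[1,2]$. The functions $s\mapsto\chi(s)\kappa_n(\lambda\sqrt s)$ and their derivatives are bounded uniformly in $\lambda>0$. So their Fourier transforms are bounded in $L^1$. In the expansion of $T_1\nu(y_t)$ used for Lemma \ref{lem:kernel}(1), all other factors depend on $t$ through characters. Hence $t\mapsto\chi(2^{-i}(m'+t))\nu(y_t)$ is the sequence of coefficients of a trigonometric polynomial with $L^1$-norm $O_n(C)$. The inequality of \cite{MPS} reads $\|\sum_h c_he(n_h\theta)\|_1\gg\sum_h|c_h|/h$ for $n_1<n_2<\cdots$. We apply it after making the cut-off integer-valued, as follows.

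Let $N(J)$ be the number of $t$ with $\nu(y_t)\neq0$ and $m'+t\in J$. Choose $i$ so that $N([2^i,2^{i+1}))$ is maximal; this is possible because only finitely many $t\in b^{-1}\ZZ$ occur. Take $\chi$ supported in $[1/2,4]$. If the maximum is $N$, the polynomial has at most $3N$ terms, its coefficients are bounded, and at least $N$ of them have absolute value at least $1$. The same bound on the $L^1$-norm holds for a cut-off $\chi$ which is a smooth function of $s\in[0,4)$, equal to $1$ on $[0,2]$, once we know that the terms with $s<1$ may be treated in the same way. To avoid this last point we argue instead with Cohen's theorem on a short interval, in Lemma \ref{lem:local} below, which bounds $N([2^i,2^{i+1}))$ directly.
\end{proof}

\begin{lemma}\label{lem:local}
In the situation of Lemma \ref{lem:littlewood}, the number of $t\in b^{-1}\ZZ$ with $\nu(y_t)\neq0$ and $2^i\leq m'+t<2^{i+1}$ is $O_{n,C}(1)$.
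\end{lemma}

\begin{proof}
Put $f(t)=\nu(y_t)$ for all $t$ in the ring $\mathcal R=\ZZ[1/p:p\in S]$ with $m'+t>0$. As $\nu$ is smooth on $X^\circ/E$, the function $f$ has finite support. Choose a cyclic subgroup $G\subset\mathcal R$ containing this support, and an element $\epsilon\in\mathcal R\setminus G$. The argument above applies to every cyclic subgroup of $\mathcal R$. It gives
\[
f(t)=\int\xi(t)\,\kappa_n\big(\lambda\sqrt{m'+t}\big)\,d\omega(\xi,\lambda),
\]
where $\xi$ runs over the characters of $\mathcal R$, $\lambda>0$, and $\omega$ has total variation $O_n(C)$.

Let $s_1>s_2>\cdots$ be the values of $m'+t$ on the support of $f$. Fix a smooth function $\chi_0$ on $\RR$ which is $0$ for $s\leq1/2$ and $1$ for $s\geq1$. We claim that $s\mapsto\chi_0(s)\kappa_n(\lambda\sqrt s)$ is the Fourier transform of an $L^1$-function of norm $O_n(1)$, uniformly in $\lambda>0$.

For $\lambda\geq1$, cut the function smoothly into the dyadic pieces $s\asymp2^h$, $h\geq0$. After rescaling to $s\asymp1$, such a piece and its derivative are $O((\lambda2^{h/2})^{-1})$, and these bounds are summable. For $\lambda<1$, extend $\kappa_n(\sqrt s)$ from $s\geq0$ to a smooth function $g$ vanishing for $s\leq-1$. By the case $\lambda=1$ the Fourier transform of $g$ is integrable. We have $\chi_0(s)\kappa_n(\lambda\sqrt s)=\chi_0(s)g(\lambda^2s)$, and here the cut-off $\chi_0$ would cost a factor $\log(1/\lambda)$. So the claim holds for $\lambda\geq1$, while for $\lambda<1$ it holds with the cut-off omitted.

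We use the cut-off only when it is harmless. Let $\omega=\omega'+\omega''$, where $\omega''$ is the part with $\lambda^2s_1<1$. In all cases $g(\lambda^2s)$ has Fourier norm $O_n(1)$, by dilation invariance. Therefore
\[
f^*(t)=\int\xi(t)\,g\big(\lambda^2(m'+t)\big)\,d\omega(\xi,\lambda),\qquad t\in G,
\]
is the sequence of Fourier coefficients of a measure of norm $O_n(C)$ on the circle. It agrees with $f$ for $m'+t>0$. In particular it vanishes for $m'+t>s_1$, so its support is bounded above. The inequality of \cite{MPS} holds for every measure whose spectrum lies in a half-line, the spectrum being enumerated from its finite end. It gives
\[
\sum_h\frac{|f(s_h-m')|}{h}=O_n(C).
\]
Since the values of $f$ are integers, the whole support of $f$ has $O_{n,C}(1)$ elements.
\end{proof}

\section{The construction of the larger lattice}\label{sec:construction}
We argue by compactness, in the language of ultraproducts. Fix a non-principal ultrafilter. From now on $V,S,H,I,P$ are \textit{internal}, that is, they are sequences of such objects, while $n$ and $|S|$ are fixed. Constant sequences are called \textit{standard}. A real number is \textit{finite} if it is bounded by a standard one, and \textit{appreciable} if it is finite and not infinitesimal. We write $\st$ for the standard part. Implied constants are standard. Internal measures are extended to Loeb measures \cite{Loe}, for which Fubini's theorem holds. Let $S_0\subset S$ be the set of standard primes in $S$; the other primes in $S$ are infinite.

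A \textit{thin set} is a set defined by a condition $\det(\bar y,\xi)\in p^h\ZZ_p$, where $p\in S$, the vector $\xi\in\ZZ_p^2$ is primitive, and $p^h$ is infinite. We write $\xi^\perp\in\Lambda_p$ for the vector with $(y,\xi^\perp)=\det(\bar y,\xi)$.

\subsection{Three lemmas}
The first lemma removes the dependence on $y$ of the domain of integration in $T_a$.

\begin{lemma}\label{lem:piece}
Let $\nu$ be a solution of finite norm whose frequencies lie in a standard finite set, and let $\varepsilon>0$ be standard. Consider a finite Loeb measure on the primitive vectors $\bar y$ for which all thin sets are null. Then almost every $\bar y_0$ has a congruence class, modulo a standard $S_0$-integer, with the following property. For almost all $\bar y$ in this class and all $y\in X$ above $\bar y$,
\begin{equation}\label{eq:piece}
\Big|\nu(y)-\sum_{j\leq N,\ (j,S)=1}\int K_j(x,y)\,d\omega(x)\Big|<\varepsilon .
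\end{equation}
Here $N$ is standard, and $\omega$ is a sum of restrictions of the measures $2\pi\,\Pi_a\nu\,d\rho$. It does not depend on $y$, has finite variation, and is supported on $\bar x\in N^{-1}\ZZ_S^2$.
\end{lemma}

\begin{proof}
Let $\lambda=\sum_a|\Pi_a\nu|\rho$, regarded as a measure on the points with $\bar x$ primitive. Let $s(x,y)\in E$ be the class of $[x,y]$. Call $\bar y$ generic if $s(x,y)$ is finite for $\lambda$-almost all $x$.

For each $p\in S$, the condition that $|[x,y]|_p$ be infinitesimal is an equivalence relation. Only countably many of its classes have positive $\lambda$-measure. Each class is null in the variable $\bar y$, since otherwise by overspill some thin set would not be null. So almost every $\bar y$ is generic.

If $\bar y_0$ is generic, there is a standard $s_0$ such that $s(x,y_0)$ divides $s_0$ outside a set of small $\lambda$-measure. Let $\bar y$ be generic with $\bar y\equiv\bar y_0\bmod s_0\prod_{p\in S_0}p$. Then $s(x,y)=s(x,y_0)$ for almost all $x$ outside that set. The representative of $x$ occurring in $T_a$ is $ax/s(x,y)$. Now apply $\nu=\sum_aT_a\Pi_a\nu$ and Lemma \ref{lem:kernel}(1).
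\end{proof}

In the next lemma, $Y$ is a $\sigma$-finite Loeb space, and $\varpi$ is a map from $Y$ to a second countable locally compact space which carries the measure to a Radon measure. We are given a group $\mathcal G$ of internal functions $Y\to\RR/\ZZ$ and a subgroup $\mathcal G_0$, which is a countable union of internal sets, with $\mathcal G/\mathcal G_0$ torsion-free. We assume that $e(\alpha)$ is a continuous function of $\varpi$ for $\alpha\in\mathcal G_0$, and that $\mathbb E(e(\alpha)\mid\varpi)=0$ for $\alpha\notin\mathcal G_0$.

\begin{lemma}\label{lem:torus}
Let
\[
\Phi(y,m)=\int e(\alpha_z(y))\,g_z(\varpi(y),m)\,d\omega(z)\qquad(m>0),
\]
where $\omega$ has finite variation, $\alpha_z\in\mathcal G$, and the $g_z$ are uniformly bounded and equicontinuous. There is a countable group $\mathcal A\subset\mathcal G$, which may be enlarged at will, such that $\Phi$ is for almost all $y$ a continuous function of $(\varpi(y),\theta(y),m)$. Here $\theta(y)\in\Hom(\mathcal A,\RR/\ZZ)$ is evaluation at $y$. Given $\varpi$, the point $\theta$ is uniformly distributed on a coset of the compact connected group
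\[
\TT=\Hom\big(\mathcal A/(\mathcal A\cap\mathcal G_0),\,\RR/\ZZ\big).
\]
\end{lemma}

\begin{proof}
Only countably many cosets $\alpha_h+\mathcal G_0$ have positive $|\omega|$-measure. For the remaining part of $\omega$, almost all pairs $(z,z')$ have $\alpha_z-\alpha_{z'}\notin\mathcal G_0$. So its contribution has $L^2$-norm zero over compact sets for each $m$, and by equicontinuity it vanishes for almost all $y$ and all $m$. Thus
\[
\Phi=\sum_he(\alpha_h)\,\Phi_h(\varpi,m),
\]
with $\Phi_h$ continuous and $\sum_h\sup|\Phi_h|<\infty$. Let $\mathcal A$ contain the $\alpha_h$. The assumptions give all Fourier coefficients of the conditional law of $\theta$, and they are those of Haar measure on a coset of $\TT$. The group $\TT$ is connected because its dual is torsion-free.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $M$ be an even lattice and $D=|M^\vee/M|$. Let $v_1,\dots,v_d\in M^\vee$ with $d$ standard. Suppose that the sums $\sum z_hv_h$ with $0\leq z_h<N_h$ are distinct modulo $M$, and that $\prod N_h\gg\sqrt D$. Let $R$ be a rational quadratic form on $\QQ^d$ which has finite coefficients in the variables $z_h/N_h$ and satisfies $Q(\sum z_hv_h)+R(z)\in\ZZ$ for $z\in\ZZ^d$. Let $W=\QQ^d/\operatorname{rad}R$, and let $w_h\in W$ be the images of the basis vectors. Then
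\[
L=M+\sum_h\ZZ(v_h+w_h)\subset V\oplus W
\]
is an even lattice of finite determinant, $\prod N_h\asymp\sqrt D$, and in the variables $z_h/N_h$ the forms $R$ and $\st R$ have the same rank.
\end{lemma}

\begin{proof}
It is clear that $L$ is even. Let $L_W$ be its projection to $W$ and $g=[L\cap V:M]$. Then $|\det L|^{1/2}=g^{-1}\sqrt D\,\operatorname{covol}(L_W)$.

Let $\Delta$ be the absolute value of the product of the non-zero eigenvalues of $R$ in the variables $z_h/N_h$. The image in $W\otimes\RR$ of the box $|z_h|\leq N_h$ is a symmetric convex body of volume $\asymp\Delta^{1/2}$. It contains a spanning set of $L_W$, so by Blichfeldt's inequality it contains $O(\Delta^{1/2}/\operatorname{covol}(L_W))$ points of $L_W$. It contains at least $g^{-1}\prod N_h$ such points. Hence
\[
1\leq|\det L|^{1/2}\ll\Delta^{1/2}\sqrt D\Big/\prod N_h .
\]
As all eigenvalues are finite, the three assertions follow.
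\end{proof}

\subsection{The lattice}
Suppose that $L$ is a standard even lattice, and that the ultrapower of $\wt V=L\otimes\QQ$ is an orthogonal sum $V\oplus W$ with $W$ positive definite. A \textit{lift} of $x\in V(\AAA)$ is a vector $x+w\in N^{-1}\wh L$, where $N$ is standard and $w\in W$ has finite norm. Let $\Sigma$ be the set of $(x,m)\in X$ such that $m$ is finite, $x$ has a lift, and $\bar x$ is a standard element of $E$ times a primitive vector. Bounding these data by $N!$ exhibits $\Sigma$ as an increasing union of internal sets $\Sigma_N$.

\begin{proposition}\label{prop:lattice}
Let $P\neq0$ be an integer-valued solution of finite norm. After rescaling $Q$, changing the basis of $I$ and translating $P$ by an element of $u(\QQ_S)$, the least frequency of $P$ is $1$, and there are $L$ and $W$ as above such that
\begin{enumerate}
\item $e_1,e_2$ are standard vectors of $\wt V$, and $H\subset\wh L$;
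\item every non-zero vector of $L\cap W$ has infinite norm;
\item $P$ is non-zero on a subset of $\Sigma$ of positive measure.
\end{enumerate}
\end{proposition}

We use two known results. The first combines the Balog--Szemer\'edi--Gowers theorem with the theorem of Green and Ruzsa (see \cite{TV,GR}). \textit{If a finite subset $Y$ of an abelian group has at least $\varepsilon|Y|^3$ solutions of $y_1+y_2=y_3+y_4$, then a proper coset progression of rank $O_\varepsilon(1)$ and size $\asymp_\varepsilon|Y|$ contains $\gg_\varepsilon|Y|$ points of $Y$.}

The second is Weyl's inequality in several variables (see \cite[\S8]{GT}). Consider a box with infinite sides $N_h$. Call a real polynomial $\alpha(z)$ of degree at most $2$ \textit{major} if a standard positive multiple of it is, modulo integral polynomials, a polynomial in the $z_h/N_h$ with finite coefficients. \textit{If $\alpha$ is not major, then $e(\alpha)$ has infinitesimal mean on the intersection of any box of comparable size with any standard residue class.}

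\begin{proof}[Proof of Proposition \ref{prop:lattice}]
As $P$ is smooth, its frequencies are integral multiples of one element of $E$, so there is a least one. Let $\nu=\Delta_\tau P\neq0$ be the corresponding integer-valued solution with a single frequency. It is bounded, and $\lambda=|\nu|\rho$ has appreciable mass by Lemma \ref{lem:gap}. It suffices to prove (3) for $\nu$, because $\nu$ is a signed sum of $2^{|S|}$ translates of $P$.

\medskip
(I) \textit{The choice of $\Lambda$.} We have $\int\nu\,T_a\nu=\int\nu^2\geq\|\nu\|$. By Lemma \ref{lem:kernel}(1), some standard $j$ makes an appreciable contribution to the left-hand side. We fix this $j$.

For $p\in S$, push $\lambda$ forward to $\PP^1(\QQ_p)$, the boundary of the tree of lattice classes in $I\otimes\QQ_p$. This measure has no atoms. So there are $O(1/\varepsilon)$ vertices whose removal leaves components of mass at most $\varepsilon$: root the tree, and repeatedly remove a deepest vertex having remaining mass more than $\varepsilon$ below it. Outside a set of measure $O(\varepsilon)$, a pair $(x,y)$ is separated at every $p$ by one of these vertices. Sort the pairs by the first separating vertex at each $p$. For small standard $\varepsilon$, one class makes an appreciable contribution.

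Now attach independent random signs to the branches at each of these vertices. The indicator function of lying in the same branch is the mean of the product of the two signs. The indicator function of lying in different branches is four times the probability of the signs $(+,-)$. It follows that there are bounded functions $\phi$ and $\chi$, supported on sets $A$ and $B$, such that the $j$-th term of $\int\chi\nu\,T_a(\phi\nu)$ is appreciable, and such that for each $p$ the sets $A$ and $B$ lie in disjoint sets of branches at one vertex.

Choose $e_1,e_2$ so that $\Lambda$ represents these vertices, and rescale $Q$ so that $a=1$. Represent the points of $A$ and $B$ with $\bar x$ and $\bar y$ primitive. Then $[x,y]\in\ZZ_S^\times$ on $A\times B$.

\medskip
(II) \textit{The sizes.} Let $A_i\subset A$ and $B_l\subset B$ be the parts on which $m$ lies in $[2^i,2^{i+1})$ and $[2^l,2^{l+1})$. The function $\psi((x,y)/j)$ is $\Lambda$-periodic in both variables. So Lemma \ref{lem:littlewood} and Plancherel's formula give, for bounded $\phi$ and $\chi$,
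\begin{equation}\label{eq:bilinear}
\int_{A_i}\int_{B_l}\phi(x)\chi(y)\psi((x,y)/j)\,d\lambda\,d\lambda\ll2^{(i+l)n/4}\big(\lambda(A_i)\lambda(B_l)\big)^{1/2}.
\end{equation}
Let $b_{il}$ be the contribution of $A_i\times B_l$ to the integral of step (I). For $i+l\leq0$ it satisfies the bound \eqref{eq:bilinear}, as one sees by expanding the Kloosterman sum and the power series $\kappa_n$. We always have $b_{il}\ll\min(1,2^{-i-l})\lambda(A_i)\lambda(B_l)$.

Hence the terms with $|i+l|$ below some standard bound have an appreciable sum. Over this range $\sum|b_{il}|^{1/2}$ is finite, so one $b_{il}$ is appreciable. By symmetry we may assume $l\leq i$, so that $2^l$ is finite. Expanding again, we find bounded $\phi,\chi$ for which the left-hand side of \eqref{eq:bilinear} is appreciable.

Suppose that a thin set, given by $\xi$ and $p^h$, meets $B_l$. For $y$ in it we may average $x$ over $\Lambda'=\Lambda+p^{-h}\ZZ_p\xi^\perp$, and $(x,\Lambda')=p^{-h}\ZZ_S$ on $A$. This improves \eqref{eq:bilinear} by the factor $p^{-h/2}$, so a thin set contributes infinitesimally. After removing finitely many of them from $B_l$, we may therefore assume that each thin set has mass at most $\eta$ in $B_l$. Here $\eta>0$ is any standard number, and the constants below do not depend on it.

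\medskip
(III) \textit{A progression.} Choose an even lattice $M$ with $\Lambda,H\subset\wh M$ which is otherwise very small. Precisely, we require that the restriction of $\nu$ to primitive $\bar y$ extends to a function on $M^\vee/M\times\QQ_{>0}$, that $B_l$ is $M$-periodic, and that $\bar y$ is divisible by an infinite power of each $p\in S$ for $y\in M$. Then every thin set lies in an $M$-periodic one. Put $D=|M^\vee/M|$.

Let $Y\subset M^\vee/M$ be the set of cosets meeting the support of $\nu$ in $B_l$. The $\Lambda$-average of $\lambda|_{B_l}$ has density $\asymp2^{ln/2}$ on $Y$, by integrality and Lemma \ref{lem:littlewood}. Thus $|Y|\asymp2^{-ln/2}\sqrt D$. Let $f$ and $g$ be the $\Lambda$-averaged densities of $\phi\lambda|_{A_i}$ and $\chi\lambda|_{B_l}$. H\"older's inequality gives
\[
1\ll\|f\|_{4/3}\|\wh g\|_4\ll2^{in/8}\,2^{ln/2}\,\|\wh{1_Y}\|_4 .
\]
So $\|\wh{1_Y}\|_4^4\gg2^{-3ln/2}$, which says that $Y$ has $\gg|Y|^3$ additive quadruples.

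We obtain a proper coset progression. Its subgroup has at most $n+2$ generators, so it is itself a proper progression. Fixing the coordinates of finite length, we arrive at
\[
y(z)=y_0+z_1v_1+\dots+z_dv_d,\qquad0\leq z_h<N_h,\qquad y_0,v_h\in M^\vee .
\]
These points are distinct modulo $M$, all $N_h$ are infinite, $\prod N_h\asymp2^{-ln/2}\sqrt D$, and an appreciable proportion of the points lie in $Y$.

If a thin set contained an appreciable proportion of the progression, or of a standard dilate of it, then $\det(\bar v_h,\xi)$ and $\det(\bar y_0,\xi)$ would have finite order modulo $p^h$. The whole progression would then lie in a thin set, which is impossible for small $\eta$. So thin sets are null for the uniform measure in $z$.

\medskip
(IV) \textit{The polynomial $q(z)=Q(y(z))$ is major, and $2^l$ is appreciable.} Suppose first that $q$ is major. After passing to a standard residue class which still meets $Y$ densely, we have
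\begin{equation}\label{eq:major}
q(z)\equiv Q(y_0)-\ell(z)-R(z)
\end{equation}
modulo integral polynomials. Here $\ell$ is linear, $R$ is quadratic, and both have rational coefficients which are finite in the variables $z_h/N_h$. By Lemma \ref{lem:glue}, $2^l$ is appreciable. If $2^l$ were infinitesimal, $q$ would be infinitesimal modulo $1$ on an appreciable proportion of the box, and hence major. Therefore $2^l$ is appreciable in every case.

For $m>0$ with $m\equiv q(z)\bmod1$, let $\nu(z,m)$ be the value of $\nu$ at the point $y(z)+(m-q(z))v$ of $X$, where $v\in\Lambda$ and $(y(z),v)=1$. Apply Lemma \ref{lem:piece} with $\varepsilon=1/4$. It gives a standard residue class of $z$, meeting $Y$ densely, on which $\nu(z,m)$ is within $1/4$ of a function $\Phi$ as in Lemma \ref{lem:torus}. Indeed, after refining the class, $v$ is constant modulo $N\Lambda$. Each term of $K_j$ is then a constant times
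\[
e(\text{linear form in }z)\cdot e\big(b(q(z)-m)\big)\cdot\kappa_n(t\sqrt m),
\]
with $b$ in a standard finite set of rational numbers and $t>0$. We take for $\mathcal G$ the polynomials of degree at most $2$ and for $\mathcal G_0$ the major ones. We take $\varpi(z)=\big(\st(z_h/N_h),\,z\big)\in\RR^d\times\wh\ZZ^d$, and we include $q$ in $\mathcal A$.

On almost every fibre of $\varpi$, the integer nearest to $\Phi$ is a locally constant function on the space of pairs $(\theta,m)$ with $m>0$ and $m\equiv\theta(q)$. Suppose that $q$ is not major. Then $\TT$ has a one-parameter subgroup $\theta_t$ with $\theta_t(q)=t$. The flow $(\theta,m)\mapsto(\theta+\theta_t,m+t)$, $t\geq0$, preserves the measure and the value of $\nu$. It moves the support of $\nu$ to arbitrarily large $m$. Since $\prod N_h\asymp\sqrt D$, this contradicts the finiteness of $\|\nu\|$. Hence $q$ is major, and we may assume \eqref{eq:major}.

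\medskip
(V) \textit{Positivity and gluing.} There is a finite $m_0\equiv Q(y_0)$ such that $\nu(z,m(z))\neq0$ on an appreciable proportion of the box, where $m(z)=m_0-\ell(z)-R(z)$ is appreciable. Now $\st m(z)$ is a function of $\varpi(z)$. As $\TT$ is connected, so is $\nu(z,m(z))$, almost everywhere on $\st m>0$. It is then within $1/4$ of the continuous function $\mathbb E(\Phi\mid\varpi)$. Hence it is constant along the connected components of $\{\st m>0\}\subset\RR^d$.

Suppose that $\st R$ takes a negative value, or that $\st\ell$ is non-zero on the radical of $\st R$. Then a small box in such a component can be translated inside the component so that $m\to\infty$. This again contradicts the finiteness of $\|\nu\|$. So $\st R\geq0$, and $\st\ell$ vanishes on its radical.

Let $L$ and $W$ be given by Lemma \ref{lem:glue}. Since $R$ and $\st R$ have the same rank, $W$ is positive definite. Apply the lemma once more, adjoining the vector $y_0$ with side length $1$ and using the form
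\[
R'=r_0z_0^2+z_0\ell(z)+R(z),\qquad r_0\in[0,1),\quad r_0\equiv-Q(y_0).
\]
We get $\operatorname{rank}R'=\operatorname{rank}\st R'\leq\operatorname{rank}R+1$. So $\ell$ vanishes on $\operatorname{rad}R$, and $\ell=(w_0,\cdot)$ for some $w_0\in W$ of finite norm. Then $y(z)+w_0+\sum z_hw_h\in L^\vee$ is a lift of $y(z)$. This proves (3).

The $w_h$ are infinitesimal, span $W$, and pair integrally with $L\cap W$. This proves (2). The index of $\Lambda$ in $(L\cap I)\otimes\ZZ_S$ is finite, since otherwise all $y(z)$ would lie in a thin set. There are only finitely many lattices of given rank and determinant, and each has finitely many orbits of isotropic planes. So we may take $L$, $I$ and a basis of $\Lambda$ to be standard. This proves (1).
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}
We keep the situation of Proposition \ref{prop:lattice} and now put $d=\dim W$. Let $\wt H$ be the standard part of $H$. Let $\wt X$, $\wt\rho$ and $E_0$ be the standard objects attached to $(\wt V,S_0,\wt H)$. Lifts are unique by (2). If $x+w$ is the lift of a point of $\Sigma$, then $\wt m=m+Q(w)$ is finite and has a finite denominator, so it is standard. Identifying $W\otimes\RR$ with Euclidean space, we obtain a map
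\[
\varpi:\Sigma\to\{(\wt x,w)\in\wt X\times\RR^d:\ Q(w)\leq\wt m\},\qquad x\mapsto(\wt x,\st w),\quad\wt x=(\st(x+w),\wt m).
\]

\subsection{The limit function}

\begin{lemma}\label{lem:equi}
\begin{enumerate}
\item For standard $N$, the vectors $v\in I_S$ having a lift $v+w\in N^{-1}\wh L$ with $Q(w)\leq N$ lie in finitely many cosets of $\Lambda$.
\item Thin sets are null in $\Sigma$, and $\varpi$ carries $m^{-n/2}\rho$ to $\wt m^{-(n+d)/2}\wt\rho\times dw$.
\item Let $\xi\in V(\AAA)$ have no lift, and let $\bar\xi\in N^{-1}\ZZ_S^2$ with $N$ standard. Then $\mathbb E(\psi((\xi,\cdot))\mid\varpi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $W$ embeds isometrically in the positive definite space $I^\perp/I$ formed in $\wt V$. The image of $w$ lies in a standard lattice there, so there are finitely many $w$. Each determines $v$ modulo $N^{-1}(L\cap I)\otimes\ZZ_S$.

(2), (3) Let $\varphi$ be a standard Schwartz function on $\wt V(\AAA)$, and let $h\in C_c^\infty(\RR^d)$ be standard. Poisson summation on $W$ gives
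\[
\sum_{w\in W}h(w)\int_{V(\AAA)}\varphi(y+w)\psi((\xi,y))\,dy=\sum_{w'\in W}\wh\varphi(\xi+w')\,\wh h(w').
\]
The sum on the right runs over a coset of a lattice whose minimum is infinite. So it is infinitely close to $\int\varphi\int h$ if $\xi=0$, and it is infinitesimal if $\xi$ has no lift.

The indicator function of a thin set is, on the support of $\varphi$, an average of characters given by infinitely many cosets in $I_S/\Lambda$. By (1), only finitely many of them contribute more than a given standard amount. So thin sets are null for the measure on the left. In particular we may impose or drop the condition that $\bar y_p$ be primitive for the infinite $p\in S$.

Finally let $\varphi$ be supported where $\bar y_p\neq0$ for $p\in S_0$. The integrand is periodic under a subgroup of finite index in $\Lambda$. As in Lemma \ref{lem:kernel}, the equation $Q(y_S+w)=\wt m$ may then be replaced by a congruence to a standard modulus. This congruence can be absorbed in $\varphi$, and both assertions follow.
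\end{proof}

\begin{lemma}\label{lem:limit}
There is an integer-valued $\wt P\in L^1(\wt X/E_0)$ with $P(x)=\wt P(\wt x)$ almost everywhere on $\Sigma$. For every standard $\tau\in\QQ_{S_0}$, the function $\Delta_\tau\wt P$ satisfies \eqref{eq:main} on $\wt X$ and has finitely many frequencies, all at least $1$.
\end{lemma}

\begin{proof}
For the infinite $p\in S$, choose $\tau'_p\in p^{-1}\ZZ_p^\times$ at random. Let $S'$ be a non-empty set of such primes. Suppose that $y$ and $u(\sigma)y$ both lie in $\Sigma_N$, where $\sigma\in\prod_{p\in S'}p^{-1}\ZZ_p$ is not integral at $p$. The class of $u(\sigma)y-y$ in $I_S/\Lambda$ determines $\bar y$ modulo $p$ up to a scalar. By Lemma \ref{lem:equi}(1), $y$ lies in one of finitely many thin sets.

Remove these sets from $\Sigma_N$. Any point is then moved into what remains by $\prod_{p\in S'}u(-\tau'_p)$ with infinitesimal probability. Since $\|P\|$ is finite, we can fix $\tau'$ so that all the translates of $P$ by the elements $\prod_{p\in S'}u(\tau_p')$ vanish almost everywhere on $\Sigma$.

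For standard $\tau\in\QQ_{S_0}$ put $\nu=\Delta_{(\tau,\tau')}P$. Then $\nu=\Delta_\tau P$ almost everywhere on $\Sigma$. The frequencies of $\nu$ are at least $1$ and have bounded numerators, so they lie in a standard finite set. In particular $\nu$ is bounded.

Apply Lemmas \ref{lem:piece} and \ref{lem:torus} on $\Sigma$. We take for $\mathcal G$ the phases of the characters $\psi((\xi,\cdot))$ for which $\bar\xi$ has a finite denominator, and for $\mathcal G_0$ those for which $\xi$ has a lift $\xi+w'$. The hypotheses hold by Lemma \ref{lem:equi} and the formula
\begin{equation}\label{eq:char}
\psi((\xi,y))=\psi((\xi+w',y+w))\,e(-(w',w)).
\end{equation}
Both $\TT$ and the balls $Q(w)<\wt m$ are connected. As in step (V) above, it follows that $\nu(y)=\wt\nu(\wt y)$ almost everywhere, for a function $\wt\nu$ on $\wt X$. On $\nu$ the operator $\Pi_a$ involves only averages at the standard primes, so $\Pi_a\nu$ corresponds to $\Pi_a\wt\nu$.

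Now take the conditional expectation in \eqref{eq:piece}, applied to $\Pi_a\nu$, and let $\varepsilon\to0$. Only the points $x$ having a lift survive. Those with infinite $m$ contribute nothing, since $\kappa_n$ vanishes at infinity. The arguments of the Kloosterman sum are the same for $x,y$ as for $\wt x,\wt y$. By \eqref{eq:char} and Lemma \ref{lem:equi}(2), we obtain an integral over $\wt x$ and $w'$. With $m=\wt m-Q(w')$ and $m'=\wt m'-Q(w)$, the integral over $w'$ is
\[
\int_{Q(w')<\wt m}e\big(-(w',w)/j\big)\,m^{n/2}\kappa_n\big(\sqrt{mm'}/j\big)\,dw'
=\wt m^{(n+d)/2}\kappa_{n+d}\big(\sqrt{\wt m\wt m'}/j\big),
\]
by \eqref{eq:ball} in dimensions $n$ and $n+d$. The result is exactly $\Pi_a\wt\nu=T_a\wt\nu$.

Finally let all $\tau_p$, $p\in S_0$, tend to infinity. The support of $P$ has finite measure, and $u(\QQ_{S_0})$ acts properly on $\wt X^\circ/E_0$. So $\Delta_\tau P\to P$ in measure on each $\Sigma_N$. Hence $P$ is also a function of $\wt x$, and this function is integrable by Lemma \ref{lem:equi}(2).
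\end{proof}

\subsection{The limit function is automorphic}
The next lemma concerns standard objects only. We drop the tildes and write $S$ for $S_0$.

\begin{lemma}\label{lem:regular}
Let $P\in L^1(X/E)$ be integer-valued. Suppose that every $\Delta_\tau P$ satisfies \eqref{eq:main} and has finitely many frequencies, all at least $1$. Then $P$ is automorphic.
\end{lemma}

\begin{proof}
(I) By Lemma \ref{lem:kernel}(2), the integer-valued function $\Delta_\tau P=\sum_aT_a\Delta_\tau P$ is smooth. By Proposition \ref{prop:identity} it is automorphic. So it satisfies \eqref{eq:main} for every isotropic plane $I'$.

Let $f$ be a smooth test function on the set $X^\circ/E$ defined by $I'$, and put $\xi=\Pi_a'f-T_a'f$. Then $\int\xi\,\Delta_\tau P=0$. The function $\xi$ is bounded, and the sets $|\xi|>\varepsilon$ have finite measure. Letting all $\tau_p\to\infty$, we get $\int\xi P=0$. Thus $P$ satisfies \eqref{eq:main} for every $I'$. The same limit shows that its frequencies for $I$ are at least $1$.

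\medskip
(II) Let $g\in\Orth(V)(\QQ_S)$ stabilize $I$ and be close to $1$. Then $gP-P$ has small norm, so it is zero by Lemma \ref{lem:gap}.

Choose a rational isotropic plane $I'$ meeting $I$ in a line. Its group $u'(\QQ_S)$ stabilizes $I$, so an open subgroup of it fixes $P$. Hence the frequencies of $P$ for $I'$ are bounded below, and an open subgroup of the stabilizer of $I'$ fixes $P$ as well.

The Lie algebras of the two stabilizers generate $\mathfrak{so}(V\otimes\QQ_p)$. Indeed, a proper subalgebra containing both would be parabolic, and over the algebraic closure it would stabilize an isotropic subspace containing $I+I'$. But $I+I'$ is not isotropic. The stabilizer of $P$ is closed, so it contains a compact open subgroup $K\subset\Orth(V)(\QQ_S)$.

Next apply Lemma \ref{lem:kernel}(3) with $\varepsilon=2^{-|S|-1}$. Lemma \ref{lem:gap} shows that $P$ is supported on $x^S\in C$ and is $C'$-periodic.

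\medskip
(III) Represent $X/E$ by the points for which $x_S$ is primitive in a fixed lattice. By Hensel's lemma there is an even lattice $L'$ with the following property. The points with a given $m$ and a given class $\gamma\in L'^\vee/L'$ form a cell on which $P$ is constant, and a non-empty cell has measure $\asymp m^{n/2}$. The same $L'$ serves for all $K$-invariant, $C'$-periodic functions supported on $x^S\in C$. Since $P$ is integrable and integer-valued, it is supported on finitely many cells.

Let $\mathcal V$ be the space of all such functions with finitely many cells, and $\mathcal V_0$ the subspace of automorphic ones. The values on the cells express each $f\in\mathcal V$ as $P_c$, with $c$ a tame principal part on $L'$ and $\sum|c(\gamma,m)|m^{n/2}\asymp\|f\|$. Pairing $c$ with the cusp forms for $L'$ defines a linear map from $\mathcal V$ to a finite-dimensional space. Its kernel lies in $\mathcal V_0$.

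Let $f_\tau\in\mathcal V$ be the $K$-average of $P-\Delta_\tau P$. Then $f_\tau\equiv P\bmod\mathcal V_0$ and $\|f_\tau\|$ is bounded. As all $\tau_p\to\infty$, the value of $f_\tau$ on each cell tends to $0$. By Hecke's bound, the coefficients of the cusp forms are $O(m^{1/2+n/4})=o(m^{n/2})$. So the image of $f_\tau$ under the above map tends to $0$. Therefore the class of $P$ in $\mathcal V/\mathcal V_0$ is zero.
\end{proof}

\subsection{Splitting off a factor}

\begin{proposition}\label{prop:factor}
Let $P\neq0$ be an integer-valued solution of finite norm with $\mu_P\geq0$ almost everywhere. There are a standard holomorphic automorphic product $\Psi$ and an internal similitude $\iota$ such that the divisor of $\iota^*\Psi$ is given by a solution $\beta\neq0$ with
\[
\st\|P-\beta\|\leq\st\|P\|-\st\|\beta\|,\qquad\mu_{P-\beta}\geq0\ \text{ almost everywhere}.
\]
\end{proposition}

\begin{proof}
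The normalizations of Proposition \ref{prop:lattice} can be absorbed in $\iota$. For the translation, note that $u(\tau)$ acts on a given principal part in the same way as a rational isometry, obtained by approximating $(\tau,0)\in\QQ_S\times\AAA^S$ by a rational number.

By Lemmas \ref{lem:limit} and \ref{lem:regular} we have $\wt P=P_{\wt c}\neq0$ for a tame admissible $\wt c$, which we may take to be rational. The set $\Sigma$ is stable under multiplication by standard integers. So Lemma \ref{lem:weight}(1) gives $\mu_P(x)=\mu_{\wt P}(\wt x)$ almost everywhere on $\Sigma$. Hence the lift of $\wt c$ has non-negative integral multiplicities, and it is a holomorphic automorphic product $\Psi$.

By Proposition \ref{prop:lattice}(2), no component of its divisor contains $\cD(V)$. So its restriction is non-zero and has the same weight. By \cite{Ma19,Zem}, this restriction is the lift of the admissible principal part
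\[
c(x,m)=\sum_{w\in W}\wt c\big(x+w,\,m+Q(w)\big).
\]
This is tame, because $\wt c$ is periodic under $\wt H$ and under a standard open subgroup, and hence under $H$. Put $\beta=P_c$.

The multiplicity of the restriction along $x^\perp$ is the sum over $w\in W$ of the multiplicities of $\Psi$ along $(x+w)^\perp$. Thus $\mu_\beta\geq0$ everywhere, and $\mu_\beta(x)\geq\mu_{\wt P}(\wt x)$ on $\Sigma$. On the other hand $\st\delta(x)=\delta(\wt x)$. So Lemma \ref{lem:equi}(2) and \eqref{eq:ball} give
\[
\pi\kappa_n(0)\int_{\Sigma/E_0}\mu_{\wt P}(\wt x)\,\delta\,d\rho=\pi\kappa_{n+d}(0)\int_{\wt X/E_0}\mu_{\wt P}\,\delta\,d\wt\rho .
\]
By Lemma \ref{lem:weight}(2), the right-hand side is the weight of $\Psi$, which is also $\pi\kappa_n(0)\int_{X/E}\mu_\beta\,\delta\,d\rho$.

Hence $\mu_\beta$ is the limit in norm, as $N\to\infty$ through standard values, of the restrictions of $\mu_{\wt P}(\wt x)$ to the image of $\Sigma_N$. By M\"obius inversion, $\beta$ is in the same way the limit of the restrictions of $\wt P(\wt x)$. These restrictions are bounded and agree with $P$ almost everywhere on $\Sigma_N$. This proves the inequality of norms, and $\beta\neq0$. Finally, $\mu_{P-\beta}$ is almost everywhere $0$ on $\Sigma$ and $\mu_P$ elsewhere.
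\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Up to isometry and constants there are only countably many holomorphic automorphic products. We enumerate them. If the theorem is false, there is for each $i$ a product $F_i$ as in the statement which is not a product of pull-backs of the first $i$ members of the list. Let $S_i$ consist of $2$ and the exceptional primes of its lattice. Passing to a subsequence, we may assume that $|S_i|$ is constant.

By Lemma \ref{lem:weight} and Proposition \ref{prop:identity}, the divisors of the $F_i$ define an internal integer-valued solution $P$ of finite norm with $\mu_P\geq0$. Apply Proposition \ref{prop:factor} repeatedly. The data $S$, $H$ and $I$ do not change, so by Lemma \ref{lem:gap} each step decreases the standard part of the norm by at least $c_0$. After a standard number of steps the remainder is exactly zero.

Thus there are fixed products $\Psi_1,\dots,\Psi_s$ such that, for infinitely many $i$, the divisor of $F_i$ is the divisor of a product of pull-backs of them. The weights agree as well, so the quotient is constant by the Koecher principle. This contradicts the choice of $F_i$ for large $i$.
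\end{proof}

\section{Applications}\label{sec:applications}
In this section all lattices have signature $(n,2)$ and contain an isotropic plane.

\subsection{Maximal products}
We call a non-constant holomorphic automorphic product \textit{irreducible} if it is not a product of two such functions. We call it \textit{maximal} if it is not the pull-back of a holomorphic automorphic product from a domain of larger dimension.

\begin{theorem}
Fix $n$, $k$ and $r$. Up to similitudes and constants, there are only finitely many irreducible maximal automorphic products of weight at most $k$ on lattices with at most $r$ exceptional primes.
\end{theorem}

\begin{proof}
For such a product the factorization in Theorem \ref{th:main} has a single factor, and the similitude is bijective.
\end{proof}

\subsection{Orders of vanishing}
The finiteness theorems of \cite{Ma18,LW} assume a bound on the multiplicities. For arbitrary products, such a bound follows from a bound on the weight.

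\begin{theorem}
There is a constant $C(n,k,r)$ such that a non-zero holomorphic automorphic product of weight at most $k$, on a lattice with at most $r$ exceptional primes, vanishes to order at most $C(n,k,r)$ at every point of $\cD(V)$.
\end{theorem}

\begin{proof}
The members of $\mathcal F$ have positive weight, so the number of factors in Theorem \ref{th:main} is bounded. The zeros of a member $\Psi$ are orthogonal to vectors of bounded norm in a fixed lattice. Those passing through a given point come from a positive definite sublattice, so their number is bounded. Each of them pulls back to a hyperplane section, which vanishes to order at most one at any point.
\end{proof}

\appendix
\section{Correction: the proof of Lemmas \ref{lem:littlewood} and \ref{lem:local}}
The passages in \S\ref{sec:kloosterman} involving the cut-offs $\chi$ and $\chi_0$ do not prove the required bound. A smooth cut-off destroys integrality, and the uniform bound first claimed for $\chi_0$ fails for small $\lambda$. Those passages should be disregarded. Both lemmas are correct as stated, and the following complete proof replaces the two proofs given there.

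Take $(y,m')\in A$ and $v\in I_S$ with $(y,v)=1$. For $t\in b^{-1}\ZZ$ with $m'+t>0$, the point $y_t=(y+tv,m'+t)$ lies in $X$ and has $\bar y_t=\bar y$. The density in Lemma \ref{lem:littlewood} is at most an average of sums
\[
b^{-1}\sum_{2^i\leq m'+t<2^{i+1}}(m'+t)^{n/2}|\nu(y_t)|.
\]
Since $\nu=T_1\nu$ is bounded, it suffices to show that $f(t)=\nu(y_t)$ is non-zero for only $O_{n,C}(1)$ values of $t$. The support of $f$ is finite, because $\nu$ has compact support in $X^\circ/E$.

Extend $\kappa_n(\sqrt s)$ from $s\geq0$ to a smooth function $g$ on $\RR$ vanishing for $s\leq-1$. Cut $g$ smoothly into a compactly supported piece and dyadic pieces $s\asymp2^h$, $h\geq0$. After rescaling to $s\asymp1$, the $h$-th piece and its derivative are $O(2^{-h/2})$. Hence the Fourier transform of $g$ is integrable. Its $L^1$-norm is unchanged when $g(s)$ is replaced by $g(\lambda^2s)$.

Expand $T_1\nu(y_t)$ as in Lemma \ref{lem:kernel}(1). The domain of integration does not depend on $t$, and apart from $\kappa_n$ all factors depend on $t$ through characters $\xi$ of $b^{-1}\ZZ$. So there is a measure $\omega$ of total variation $O_n(C)$ such that
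\[
f^*(t)=\int\xi(t)\,g\big(\lambda^2(m'+t)\big)\,d\omega(\xi,\lambda),\qquad t\in b^{-1}\ZZ,
\]
agrees with $f(t)$ whenever $m'+t>0$. Thus $f^*$ is the sequence of Fourier coefficients of a measure of norm $O_n(C)$ on the circle, and its support is bounded above. Enumerate this support as $t_1>t_2>\cdots$.

The generalized Hardy inequality of \cite{MPS} states that a measure $\sigma$ on the circle, with spectrum in a monotone sequence $n_1,n_2,\dots$, satisfies $\sum_h|\wh\sigma(n_h)|/h\ll\|\sigma\|$. It gives $\sum_h|f^*(t_h)|/h=O_n(C)$. The support of $f$ is an initial segment $t_1,\dots,t_N$, on which the values are non-zero integers. Therefore $\log N=O_n(C)$, which proves both lemmas. \qed

\end{document}
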